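\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\leaf}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\CD}{\mathrm{CD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On Vector-Valued Localization on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete Riemannian manifold and $u:M\to\R^m$ a $1$-Lipschitz map. We study the conditional measures of the volume on the leaves of $u$, the maximal sets on which $u$ preserves distances. For $m=1$, Klartag showed that these measures inherit lower Ricci bounds, and he proposed an extension to $m\geq2$. We show that for $m\geq2$ the relevant hypothesis is on sectional curvature. If $\sec\geq0$, then almost every leaf, of any dimension, is flat, and its conditional measure is absolutely continuous and has the measure contraction property with the ambient constants. This conclusion characterizes $\sec\geq0$, and it cannot be improved to the curvature-dimension condition. Under a Ricci bound alone, the conditional measures can be Dirac masses on nondegenerate segments, even on a closed manifold with $\Ric>0$.
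\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization reduces an inequality on an $n$-dimensional space to inequalities on segments. The method was developed in Euclidean space and on the sphere by Payne--Weinberger \cite{PW60}, Gromov--Milman \cite{GM87} and Lov\'asz--Simonovits \cite{LS93}, and Klartag extended it to Riemannian manifolds \cite{Kla17}. His segments are the transport rays of a $1$-Lipschitz function $u:M\to\R$. He proved that if a weighted manifold $(M,\mu)$ satisfies the curvature-dimension condition $\CD(\kappa,N)$, which is a lower bound on weighted Ricci curvature, then so does the conditional measure of $\mu$ on almost every ray.

To treat several constraints at once, Klartag proposed replacing the function by a $1$-Lipschitz map $u:M\to\R^m$ \cite[Chapter 6]{Kla17}. A \emph{leaf} of $u$ is a maximal set $\leaf\subset M$ such that
\[
|u(x)-u(y)|=d(x,y)\qquad\text{for all }x,y\in\leaf.
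\]
He conjectured, in the Euclidean setting, that the conditional measures on the leaves again inherit the curvature-dimension condition. For $M=\R^n$, Ciosmak proved that the leaves form a partition up to a null set and confirmed this inheritance for leaves of dimension $m$ \cite{Cio21a}.

On a curved manifold, a leaf need not be convex or even connected. Three questions therefore arise:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item When do the leaves partition $M$, up to a null set, into flat convex pieces?
\item Are the conditional measures absolutely continuous on their leaves?
\item Which curvature bounds pass from $M$ to the leaves?
\end{enumerate}
The main difficulty comes from leaves of dimension less than $m$. Nearby leaves can turn in $M$ and in $\R^m$ at the same rate, so the Lipschitz condition gives no direct control on their directions.

\subsection{Main Results}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $n\geq2$, and $\mu=e^{-W}\vol$ with $W$ smooth. For $N\in[n,\infty)$, we write
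\[
\Ric_N=\Ric+\Hess\,W-\frac{dW\otimes dW}{N-n},
\]
with the convention that $W$ is constant and the last term is zero when $N=n$.

A leaf $\leaf$ is \emph{flat} if $u(\leaf)$ is convex. We then identify $\leaf$ isometrically with this closed convex subset of $\R^m$. The measure contraction property $\MCP(\kappa,N)$ is recalled in Definition \ref{Def:MCP}. For a continuous density $h$ on the interior of a $k$-dimensional convex set, $\MCP(0,N)$ says that
\[
h((1-t)c+tx)\geq t^{N-k}h(x)\qquad\text{for all $c,x$ and $0<t<1$}.
\]

\subsubsection{Nonnegative sectional curvature}

Our first result answers the three questions when $\sec\geq0$.

\begin{theorem}[Vector-Valued Localization]\label{Thm:Main}
Suppose that $\sec\geq0$ and $\Ric_N\geq\kappa$. Let $u:M\to\R^m$ be $1$-Lipschitz. Then:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item Almost every point lies in exactly one leaf. This leaf is flat and contains the point in its relative interior.
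\item The measure $\mu$ disintegrates along these leaves, and almost every conditional measure has a positive, locally Lipschitz density on the relative interior of its leaf.
\item Almost every conditional measure satisfies $\MCP(\kappa,N)$.
\end{enumerate}
\end{theorem}

The proof uses no regularity of the leaf directions. We divide $M$ into Voronoi cells for the nonnegative cost $d(x,y)^2-|u(x)-u(y)|^2$ and contract each cell towards its center. Toponogov's theorem shows that the contracted cells are disjoint, and Bishop's inequality bounds their measures from below. As the centers become dense, these contractions converge to contractions within the leaves.

We call a disintegration into flat leaves satisfying $\MCP(\kappa,N)$ an \emph{$\MCP(\kappa,N)$-localization}; see Definition \ref{Def:Loc}. The sectional curvature hypothesis is necessary for every manifold.

\begin{theorem}[Characterization]\label{Thm:Char}
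For $\mu=\vol$, the following are equivalent:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $M$ has nonnegative sectional curvature.
\item For every $m$, every $1$-Lipschitz map $M\to\R^m$ admits an $\MCP(0,n)$-localization.
\item Every $1$-Lipschitz map $M\to\R^2$ admits an $\MCP(\kappa,N)$-localization for some $\kappa\in\R$ and $N\in(1,\infty)$.
\end{enumerate}
\end{theorem}

One also cannot replace $\MCP$ by $\CD$ in Theorem \ref{Thm:Main}. The unit sphere $\sphere^3$ satisfies $\CD(2,3)$, but Proposition \ref{Prop:Hopf} gives a map $\sphere^3\to\R^2$ whose conditional measures fail $\CD(\kappa,N)$ for every $\kappa>0$.

\subsubsection{Ricci curvature}

By Theorem \ref{Thm:Char}, a Ricci bound alone does not give measure contraction on the leaves when $m\geq2$. It does not even give absolute continuity when $m\geq3$.

\begin{theorem}[Dirac Conditional Measures]\label{Thm:Dirac}
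There are smooth metrics of each of the following kinds:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item metrics on $\R^3$ that are Euclidean outside a fixed ball and arbitrarily $C^\infty$-close to the Euclidean metric,
\item metrics on $\sphere^3\times\sphere^2$ with $\Ric>0$,
\end{enumerate}
that admit a smooth $1$-Lipschitz map to $\R^3$ with the following property. The leaves partition the manifold, and there is a union of leaves of positive volume on which each leaf is a nondegenerate geodesic segment and the conditional measure is the Dirac mass at its midpoint.
\end{theorem}

In particular, absolute continuity holds under $\sec\geq0$ and fails under $\sec\geq-\varepsilon$ for every $\varepsilon>0$.

\subsection{Related Work and Further Remarks}

Table \ref{Table} compares these results with the closest earlier work known to us.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
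\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
Domain & $m$ & Leaf dimension & Conditional measures & Reference\\ \hline
$\Ric_N\geq\kappa$ & $1$ & $1$ & $\CD(\kappa,N)$ & \cite{Kla17}\\ \hline
$\R^n$, $\Ric_N\geq\kappa$ & $\leq n$ & $m$ & $\CD(\kappa,N)$ & \cite{Cio21a}\\ \hline
$\sec\geq0$, $\Ric_N\geq\kappa$ & any & any & $\MCP(\kappa,N)$ & Theorem \ref{Thm:Main}\\ \hline
$\sec<0$ on some plane & $2$ & $1$ & can fail every $\MCP$ & Theorem \ref{Thm:Char}\\ \hline
$\Ric>0$ & $3$ & $1$ & can be Dirac & Theorem \ref{Thm:Dirac}\\ \hline
\end{tabular}
\medskip
\caption{Conditional measures on the leaves of $1$-Lipschitz maps to $\R^m$.}
\label{Table}
\end{table}

Several of our tools come from the scalar theory. Approximation of a family of rays by finitely many cones was used by Bianchini--Gloyer \cite{BG10} and, for faces of convex functions, by Caravenna--Daneri \cite{CD10}. Bianchini--Cavalletti used it to pass measure contraction to transport rays \cite{BC13}. The measure comparison in Proposition \ref{Prop:Null} follows an argument of Cavalletti--Huesmann \cite{CH15}. The four-point comparison in Lemma \ref{Lem:Cross} is of the kind that underlies the Lang--Schroeder extension theorem \cite{LS97}. Theorem \ref{Thm:Dirac} relies on the Nikodym set of Alberti--Kirchheim--Preiss, published in \cite{AKP04}, which strengthens an example of Larman \cite{Lar71}.

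\begin{remark}
We note the limits of these results.
\begin{itemize}[noitemsep]
\item Theorem \ref{Thm:Main} includes $M=\R^n$, but no priority is claimed for that special case.
\item Klartag's proposal also contains a mass-balance conjecture, which was disproved by Ciosmak \cite{Cio21b}. We do not consider mass balance.
\item We do not decide whether singular conditional measures can occur for $m=2$.
\end{itemize}
\end{remark}

\section{Preliminaries}

This section collects the comparison theorems that we need and defines localizations.

\subsection{Comparison Geometry}

Suppose that $\sec\geq0$. The hinge form of Toponogov's theorem \cite[Chapter 2]{CE75} states that if $v,w\in T_xM$ and $s\mapsto\exp_x(sv)$ is minimizing on $[0,1]$, then
\begin{equation}\label{Hinge}
d(\exp_xv,\exp_xw)\leq|v-w|.
\end{equation}
It follows that for every point $z$ and constant-speed geodesic $\gamma$,
\begin{equation}\label{Concave}
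s\longmapsto d(z,\gamma(s))^2-|\gamma'|^2s^2\quad\text{is concave}.
\end{equation}

Fix $\kappa\in\R$ and $N\in(1,\infty)$. Let $\mathfrak s$ solve $\mathfrak s''+\frac{\kappa}{N-1}\mathfrak s=0$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. For $0<t<1$, put
\[
\beta_t(r)=t\left(\frac{\mathfrak s(tr)}{\mathfrak s(r)}\right)^{N-1},\qquad\beta_t(0)=t^N.
\]
If $\kappa>0$, we set $\beta_t(r)=\infty$ from the first positive zero of $\mathfrak s$ onwards. Then $\beta$ is continuous in $(t,r)$ with values in $(0,\infty]$. For each $r_0$ there is a constant $A$ such that
\begin{equation}\label{BetaBound}
\beta_t(r)\geq e^{-A(1-t)}\qquad\text{for }r\leq r_0,\ \tfrac13\leq t<1.
\end{equation}

For $c\in M$, let $H_{c,t}(x)=\exp_c(t\exp_c^{-1}x)$. This map is defined off the null set $\Cut(c)$ and is a diffeomorphism onto its image. If $\Ric_N\geq\kappa$, the weighted Bishop inequality \cite[Chapter 14]{Vil09} gives, for every Borel set $E\subset M\setminus\Cut(c)$,
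\begin{equation}\label{Bishop}
\mu(H_{c,t}(E))\geq\int_E\beta_t(d(c,x))\,d\mu(x).
\end{equation}

\subsection{Measure Contraction on Convex Sets}

On a convex set, the measure contraction property of Ohta \cite{Oht07} and Sturm \cite{Stu06} takes the following form.

\begin{definition}[Measure Contraction]\label{Def:MCP}
A locally finite measure $\lambda$ on a closed convex set $D\subset\R^m$ satisfies $\MCP(\kappa,N)$ if
\begin{equation}\label{MCP}
\int_Df((1-t)c+tx)\,\beta_t(|x-c|)\,d\lambda(x)\leq\int_Df\,d\lambda
\end{equation}
for all $c\in D$, all $0<t<1$ and all Borel functions $f\geq0$.
\end{definition}

It suffices to check \eqref{MCP} for continuous $f\geq0$ of compact support.

\begin{lemma}[Regularity of Densities]\label{Lem:Density}
Suppose that $\lambda$ satisfies $\MCP(\kappa,N)$ on $D$. On the relative interior of $D$, it is either zero or has a positive, locally Lipschitz density with respect to Lebesgue measure.
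\end{lemma}

\begin{proof}
We may assume that $D$ has nonempty interior in $\R^k$, with $k\geq1$. Let $\overline h$ and $\underline h$ be the upper and lower densities of $\lambda$, computed with balls. Suppose that $B(x_0,3\rho)\subset D$, and take distinct $x,y\in B(x_0,\rho)$. Let $c$ lie on the ray from $x$ through $y$, at distance $\rho$ beyond $y$. Then $c\in D$ and $y=(1-t)c+tx$, where $t=\rho/(\rho+|x-y|)\geq\frac13$.

By \eqref{MCP} and \eqref{BetaBound}, we have $\lambda(B(y,tr))\geq e^{-A(1-t)}\lambda(B(x,r))$ for small $r$. Therefore
\begin{equation}\label{DensityComparison}
\overline h(x)\leq e^{A|x-y|/\rho}\,\underline h(y).
\end{equation}
Since $\underline h$ is finite Lebesgue-almost everywhere, $\overline h$ is locally bounded. Hence $\lambda$ is absolutely continuous on the interior of $D$.

Apply \eqref{DensityComparison} to $(x,y)$ and to $(y,x)$, and let $y\to x$. This gives $\overline h=\underline h=:h$. Now \eqref{DensityComparison} shows that on $B(x_0,\rho)$ either $h\equiv0$, or $h>0$ and $\log h$ is Lipschitz. The interior of $D$ is connected, so the lemma follows.
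\end{proof}

\subsection{Localizations}

\begin{definition}[Localization]\label{Def:Loc}
A $1$-Lipschitz map $u:M\to\R^m$ \textbf{admits an $\MCP(\kappa,N)$-localization} if there are a Borel set $R$ of full measure, a Borel map $a:R\to R$, a probability measure $\nu$ on $R$, and a measurable family of locally finite measures $\mu_\alpha$ such that:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item Each point of $R$ lies in exactly one leaf, and this leaf is flat.
\item Two points $x,y\in R$ lie in the same leaf if and only if $a(x)=a(y)$.
\item We have $\mu=\int\mu_\alpha\,d\nu(\alpha)$. For almost every $\alpha$, the measure $\mu_\alpha$ is nonzero, is concentrated on $a^{-1}(\alpha)$, and satisfies $\MCP(\kappa,N)$ on the corresponding leaf.
\end{enumerate}
\end{definition}

By uniqueness of disintegration, the conditional measures $\mu_\alpha$ are determined for almost every leaf up to a positive factor.

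\section{Geometry of the Leaves}\label{Sec:Geometry}

In this section, $\sec\geq0$ and $u:M\to\R^m$ is $1$-Lipschitz. We single out a set of regular points and show that it is partitioned by the relative interiors of flat leaves. No measure is involved yet.

\subsection{Stretched Geodesics}

Define
\[
q(x,y)=d(x,y)^2-|u(x)-u(y)|^2\geq0,\qquad\leaf(x)=\{y\in M\mid q(x,y)=0\}.
\]
Every leaf through $x$ is contained in $\leaf(x)$.

A geodesic segment $\gamma$, possibly constant, is \emph{stretched} if its length equals the distance between the images of its endpoints under $u$. Equivalently, $u\circ\gamma$ is affine with speed $|\gamma'|$. Stretched geodesics are minimizing. If $q(x,y)=0$, then every minimizing geodesic from $x$ to $y$ is stretched. Put
\begin{align*}
\Sigma_x&=\{v\in T_xM\mid s\mapsto\exp_x(sv)\text{ is stretched on }[0,1]\},\\
V_x&=\{v\in T_xM\mid s\mapsto\exp_x(sv)\text{ is stretched on }[-\varepsilon,\varepsilon]\text{ for some }\varepsilon>0\}.
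\end{align*}
Thus $\leaf(x)=\exp_x(\Sigma_x)$. We abbreviate $U_x(v)=u(\exp_xv)-u(x)$, so that $v\in\Sigma_x$ if and only if $|U_x(v)|=|v|$.

\begin{lemma}[Propagation]\label{Lem:Prop}
If $q(z,\cdot)$ vanishes at an interior point of a stretched geodesic, then it vanishes on the whole geodesic.
\end{lemma}

\begin{proof}
Along a stretched geodesic $\gamma$, the function $|u(z)-u(\gamma(s))|^2-|\gamma'|^2s^2$ is affine. By \eqref{Concave}, the function $q(z,\gamma(s))$ is concave. A nonnegative concave function with an interior zero vanishes identically.
\end{proof}

\begin{lemma}[Flat Triangles]\label{Lem:Triangle}
Let $v\in\Sigma_x\cap V_x$ and $w\in\Sigma_x$. Then $\langle U_x(v),U_x(w)\rangle=\langle v,w\rangle$. Moreover, $[v,w]\subset\Sigma_x$, and $U_x$ is affine on this segment.
\end{lemma}

\begin{proof}
Write $v'=U_x(v)$ and $w'=U_x(w)$. The map $s\mapsto U_x(sv)$ is affine on $[0,1]$ and on some $[-\varepsilon,\varepsilon]$. Hence $s\mapsto\exp_x(sv)$ is stretched on $[-\varepsilon,1]$. Lemma \ref{Lem:Prop}, with $z=\exp_xw$, and \eqref{Hinge} give
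\[
|w'-sv'|=d(\exp_xw,\exp_x(sv))\leq|w-sv|\qquad(-\varepsilon\leq s\leq1).
\]
Squaring and using both signs of $s$, we obtain $\langle v',w'\rangle=\langle v,w\rangle$. In particular, $|v'-w'|=|v-w|$.

Let $v_\theta=(1-\theta)v+\theta w$ with $0\leq\theta\leq1$. By \eqref{Hinge} and the Lipschitz condition,
\[
|U_x(v_\theta)-v'|\leq\theta|v'-w'|,\qquad|U_x(v_\theta)-w'|\leq(1-\theta)|v'-w'|.
\]
These inequalities force $U_x(v_\theta)=(1-\theta)v'+\theta w'$. This vector has norm $|v_\theta|$, so $v_\theta\in\Sigma_x$.
\end{proof}

\begin{lemma}[Two-Sided Directions]\label{Lem:Rank}
Let $x\in M$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $V_x$ is a linear subspace, and $\Sigma_x\cap V_x$ is a convex neighborhood of $0$ in $V_x$. On this neighborhood, $U_x$ agrees with a linear isometric embedding $L_x:V_x\to\R^m$.
\item If $w\in\Sigma_x$ and $p=\exp_x(tw)$ with $0<t<1$, then $\dim V_p\geq\dim(V_x+\R w)$.
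\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $V_x$ is closed under scalar multiplication. For $v\in V_x$, let $L_xv=\frac{d}{ds}\big|_{s=0}U_x(sv)$. This map commutes with scalars and preserves norms.

Given $v,w\in V_x$, rescale both by the same factor so that their geodesics are stretched on $[-1,1]$. By Lemma \ref{Lem:Triangle}, the vectors $\pm\frac12(v+w)$ lie in $\Sigma_x$, and their images under $U_x$ are $\pm\frac12(L_xv+L_xw)$. The geodesic with velocity $\frac12(v+w)$ is therefore stretched on $[-1,1]$. So $v+w\in V_x$ and $L_x$ is additive. Finally, $\Sigma_x\cap V_x$ is convex by Lemma \ref{Lem:Triangle}, and it contains a positive multiple of each vector of $V_x$.

(ii) Let $B\subset\Sigma_x\cap V_x$ be a ball of $V_x$ centered at $0$, and put
\[
T=\{(1-\theta)v+\theta w\mid v\in B,\ 0\leq\theta\leq1\}.
\]
This is a convex neighborhood of $tw$ in $V_x+\R w$. By Lemma \ref{Lem:Triangle}, we have $T\subset\Sigma_x$ and
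\[
U_x((1-\theta)v+\theta w)=(1-\theta)L_xv+\theta U_x(w).
\]
The inner product identity in that lemma shows that $U_x$ preserves distances on $T$. For $\xi,\eta\in T$, we get
\begin{equation}\label{Sandwich}
|\xi-\eta|=|U_x(\xi)-U_x(\eta)|\leq d(\exp_x\xi,\exp_x\eta)\leq|\xi-\eta|.
\end{equation}
Thus $\exp_x$ sends segments of $T$ through $tw$ to stretched geodesics through $p$. The image of $L_p$ then contains all directions parallel to $U_x(T)$, which proves (ii).
\end{proof}

\subsection{Regular Points}

Write $k(x)=\dim V_x$. We call $x$ \emph{regular} if $\Sigma_x\subset V_x$, that is, if every stretched geodesic issuing from $x$ extends backwards as a stretched geodesic. Let $R$ be the set of regular points.

\begin{proposition}[Leaves Through Regular Points]\label{Prop:Regular}
The following hold.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $x\in R$, then $\leaf(x)$ is the only leaf containing $x$. It is flat of dimension $k(x)$, and its relative interior is $\leaf(x)\cap R$.
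\item A point $x$ is not regular if and only if $k(c)>k(x)$ for some $c\in\leaf(x)$.
\item Each set $\{k\geq j\}$ is $\sigma$-compact, and $R$ is Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{Lem:Rank}(i), the set $\Sigma_x$ is a convex neighborhood of $0$ in $V_x$, and $U_x=L_x$ on it. So \eqref{Sandwich} holds on $\Sigma_x$, and $u$ preserves distances on $\leaf(x)$. Hence $\leaf(x)$ is the only leaf through $x$. It is flat of dimension $k(x)$, with $x$ in its relative interior. The same conclusion applies to every other regular point of $\leaf(x)$.

Conversely, let $y\neq x$ be in the relative interior of $\leaf(x)$. Then $y$ is interior to a stretched geodesic containing $x$, so $\leaf(y)\subset\leaf(x)$ by Lemma \ref{Lem:Prop}. Every stretched geodesic issuing from $y$ is therefore a straight segment in the flat leaf $\leaf(x)$. It extends backwards in that leaf, so $y\in R$.

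(ii) If $w\in\Sigma_x\setminus V_x$, then $c=\exp_x(w/2)$ satisfies $k(c)>k(x)$ by Lemma \ref{Lem:Rank}(ii). Suppose instead that $x\in R$ and $c\in\leaf(x)$. The midpoint $p$ of $c$ and $x$ lies in the relative interior of $\leaf(x)$, so $k(p)=k(x)$ by (i). Lemma \ref{Lem:Rank}(ii), applied at $c$, gives $k(c)\leq k(p)$.

(iii) Fix $l\geq1$. The orthonormal $j$-frames whose $j$ geodesics are stretched on $[-1/l,1/l]$ form a closed subset of the bundle of $j$-frames. The set $\{k\geq j\}$ is the union over $l$ of the projections of these sets, so it is $\sigma$-compact. The set of $x$ for which $\leaf(x)$ meets $\{k>j\}$ is then also $\sigma$-compact. By (ii), $R$ is Borel.
\end{proof}

\section{Conditional Measures}

We now prove Theorem \ref{Thm:Main}, and we assume its hypotheses throughout this section. There are three steps.
\begin{enumerate}[label=(\roman*)]
\item (Contraction) We extend Bishop's inequality from one center to a compact set of centers, provided that points move along stretched geodesics.
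\item (Regularity) We contract the irregular points towards points with larger $k$ and deduce that they form a null set.
\item (Disintegration) We choose one center in each leaf and disintegrate the resulting inequality.
\end{enumerate}

\subsection{Contraction Towards a Compact Set}

\begin{lemma}[Crossing Geodesics]\label{Lem:Cross}
For $i=1,2$, let $\gamma_i:[0,1]\to M$ be a minimizing geodesic from $c_i$ to $x_i$. If $\gamma_1(t)=\gamma_2(t)$ for some $0<t<1$, then
\[
q(x_1,c_2)+q(x_2,c_1)\leq q(x_1,c_1)+q(x_2,c_2).
\]
\end{lemma}

The geodesics in this lemma need not be stretched.

\begin{proof}
For a symmetric function $F$ on the four labelled points, put
\begin{align*}
\mathcal B(F)={}&t^2F(x_1,x_2)+(1-t)^2F(c_1,c_2)\\
&+t(1-t)\big[F(x_1,c_2)+F(x_2,c_1)-F(x_1,c_1)-F(x_2,c_2)\big].
\end{align*}
If $F$ is the squared distance between four points $\bar x_i,\bar c_i$ of a Euclidean space, then
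\begin{equation}\label{FourPoint}
\mathcal B(F)=|t(\bar x_1-\bar x_2)+(1-t)(\bar c_1-\bar c_2)|^2.
\end{equation}
Applying this to the images under $u$ gives $\mathcal B(q)\leq\mathcal B(d^2)$.

Let $p=\gamma_1(t)=\gamma_2(t)$. In $T_pM$, take $\bar x_i=(1-t)\gamma_i'(t)$ and $\bar c_i=-t\gamma_i'(t)$. For these points the right side of \eqref{FourPoint} vanishes. By \eqref{Hinge}, the map $\exp_p$ does not increase any of their six distances. It preserves the two distances $|\bar x_i-\bar c_i|$, which are the only ones with a negative coefficient in $\mathcal B$. Hence $\mathcal B(d^2)\leq0$.

Thus $\mathcal B(q)\leq0$. Since $q\geq0$, the term in square brackets is nonpositive.
\end{proof}

\begin{proposition}[Bishop's Inequality with Many Centers]\label{Prop:Voronoi}
Let $E,C\subset M$ be nonempty compact sets such that $\leaf(x)\cap C\neq\varnothing$ for every $x\in E$. For $0<t<1$, put
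\[
Z_t=\{\gamma(t)\mid\gamma:[0,1]\to M\text{ is stretched},\ \gamma(0)\in C,\ \gamma(1)\in E\}.
\]
Let $b:E\to[0,\infty]$ be a Borel function with $b(x)\leq\beta_t(d(x,c))$ for all $c\in\leaf(x)\cap C$. Then
\[
\mu(Z_t)\geq\int_Eb\,d\mu.
\]
\end{proposition}

\begin{proof}
Choose a dense sequence $c_1,c_2,\dots$ in $C$. For $l\geq1$ and $x\in E$, let $i_l(x)$ be the least index $i\leq l$ that minimizes $q(x,c_i)$. Put
\[
E_{l,i}=\{x\in E\mid i_l(x)=i\}\setminus\Cut(c_i),\qquad Z_{t,l}=\bigcup_{i\leq l}H_{c_i,t}(E_{l,i}).
\]

\textbf{Step 1}: The union is disjoint. Let $i<j$, $x\in E_{l,i}$ and $y\in E_{l,j}$. Then $q(x,c_i)\leq q(x,c_j)$. Since ties go to the smaller index, we also have $q(y,c_j)<q(y,c_i)$. Adding these inequalities and applying Lemma \ref{Lem:Cross} gives $H_{c_i,t}(x)\neq H_{c_j,t}(y)$. We may therefore sum \eqref{Bishop} over the cells:
\begin{equation}\label{Discrete}
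\mu(Z_{t,l})\geq\int_E\beta_t\big(d(x,c_{i_l(x)})\big)\,d\mu(x).
\end{equation}

\textbf{Step 2}: We let $l\to\infty$. The continuous functions $\min_{i\leq l}q(\cdot,c_i)$ decrease to zero on $E$, and they do so uniformly by Dini's theorem. Consider minimizing geodesics from $c_{i_l(x_l)}$ to $x_l$, for arbitrary $x_l\in E$. They form a precompact family, and every limit as $l\to\infty$ is a stretched geodesic from $C$ to $E$. Consequently, every open set $O\supset Z_t$ contains $Z_{t,l}$ for all large $l$.

For fixed $x$, all accumulation points of $c_{i_l(x)}$ lie in $\leaf(x)\cap C$. The lower limit of the integrand in \eqref{Discrete} is thus at least $b(x)$. Fatou's lemma gives $\mu(O)\geq\int_Eb\,d\mu$. Since $Z_t$ is compact, taking the infimum over $O$ finishes the proof.
\end{proof}

\subsection{Almost Every Point Is Regular}

\begin{proposition}\label{Prop:Null}
We have $\mu(M\setminus R)=0$.
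\end{proposition}

\begin{proof}
By Proposition \ref{Prop:Regular}(ii) and (iii), the set $M\setminus R$ is a countable union of Borel sets of the form
\[
\{x\mid k(x)=j,\ \leaf(x)\cap C\neq\varnothing\},
\]
where $C\subset\{k>j\}$ is compact. It suffices to show that every nonempty compact subset $E$ of such a set is null.

Form the sets $Z_t$ of Proposition \ref{Prop:Voronoi}. By \eqref{BetaBound}, we have $\mu(Z_t)\geq e^{-A(1-t)}\mu(E)$ for $t\geq\frac13$. Lemma \ref{Lem:Rank}(ii), applied at points of $C$, gives $Z_t\subset\{k>j\}$. Hence $Z_t$ is disjoint from $E$.

Any open set $O\supset E$ contains $Z_t$ when $t$ is close to $1$. It follows that $\mu(O)\geq2\mu(E)$. Taking the infimum over $O$ gives $\mu(E)\geq2\mu(E)$, so $\mu(E)=0$.
\end{proof}

\subsection{Disintegration}

\begin{lemma}[Centers in the Leaves]\label{Lem:Select}
There are Borel maps $a,c_1,c_2,\ldots:R\to R$, each constant on the relative interior of every leaf, such that $a(x),c_i(x)\in\leaf(x)$ and $\{c_i(x)\}_{i\geq1}$ is dense in $\leaf(x)$.
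\end{lemma}

\begin{proof}
Fix a dense sequence $(y_i)$ in $\R^m$. The function $x\mapsto\operatorname{dist}(y_i,u(\leaf(x)))$ is Borel, because its strict sublevel sets are projections of $\sigma$-compact sets. For $x\in R$, let $z_i(x)$ be the unique point of the flat leaf $\leaf(x)$ whose image is nearest to $y_i$. The map $z_i$ has a Borel graph and is therefore Borel. The points $z_i(x)$ are dense in $\leaf(x)$.

Let $a(x)\in\leaf(x)$ be their barycenter, with weights proportional to $2^{-i}(1+|u(z_i(x))|)^{-1}$. A supporting hyperplane of the leaf at $a(x)$ must contain every $z_i(x)$, and hence the whole leaf. So $a(x)$ lies in the relative interior. For the maps $c_i$, enumerate the convex combinations $(1-\frac1l)z_j+\frac1la$ with $j,l\geq1$. All of these maps have Borel graphs, and they take values in $R$ by Proposition \ref{Prop:Regular}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
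Part (i) follows from Propositions \ref{Prop:Regular} and \ref{Prop:Null}.

Choose a positive continuous function $\varphi$ with $\int\varphi\,d\mu=1$. Disintegrate the probability measure $\varphi\mu$ with respect to $a$, and divide the conditional probabilities by $\varphi$. This gives
\[
\mu=\int\mu_\alpha\,d\nu(\alpha),
\]
where almost every $\mu_\alpha$ is nonzero, locally finite, and concentrated on the relative interior $a^{-1}(\alpha)$ of $\leaf(\alpha)$.

Fix one of the maps $c=c_i$ and a rational $t\in(0,1)$. Using the affine structure of the leaves, define the Borel maps
\[
\Phi(x)=(1-t)c(x)+tx,\qquad b(x)=\beta_t(d(x,c(x)))\qquad(x\in R).
\]
Let $E\subset R$ be a nonempty compact set on which $c$ is continuous, and let $C=c(E)$. Suppose that $x,y\in E$ and $c(y)\in\leaf(x)$. The point $c(y)$ is regular, so it lies in only one leaf. Thus $\leaf(x)=\leaf(y)$ and $c(x)=c(y)$. This proves that $\leaf(x)\cap C=\{c(x)\}$.

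Every stretched geodesic from $c(x)$ to $x$ lies in $\leaf(x)$, so $Z_t=\Phi(E)$. Proposition \ref{Prop:Voronoi} now gives $\int_Eb\,d\mu\leq\mu(\Phi(E))$. For a Borel set $B$, Lusin's theorem exhausts $\Phi^{-1}(B)$, up to a null set, by an increasing sequence of such compact sets $E$. Therefore
\[
\Phi_*(b\mu)\leq\mu.
\]

We have $a\circ\Phi=a$. Test the last inequality against $f\cdot(\mathbf1_B\circ a)$, where $f\geq0$ is continuous with compact support and $B$ is an arbitrary Borel set. For $\nu$-almost every $\alpha$, we obtain
\[
\int f\big((1-t)c_i(\alpha)+tx\big)\,\beta_t\big(d(x,c_i(\alpha))\big)\,d\mu_\alpha(x)\leq\int f\,d\mu_\alpha.
\]
Outside one null set of $\alpha$, this holds for all $i$, all rational $t$, and all $f$ in a countable family that approximates every such function uniformly with supports in a common compact set. By Fatou's lemma and Lemma \ref{Lem:Select}, it extends to all such $f$, all $t\in(0,1)$, and all centers in $\leaf(\alpha)$. This proves (iii). Part (ii) then follows from Lemma \ref{Lem:Density}.
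\end{proof}

\section{Sharpness}

This section gives three constructions. The first proves Theorem \ref{Thm:Char}, the second rules out the curvature-dimension condition, and the third proves Theorem \ref{Thm:Dirac}.

\subsection{A Plane of Negative Curvature}

Negative curvature allows two leaves to cross at interior points. We use this to produce conditional densities that vanish in the middle of a leaf.

\begin{proof}[Proof of Theorem \ref{Thm:Char}]
Theorem \ref{Thm:Main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Suppose that a plane $\Pi\subset T_pM$ has sectional curvature $-K<0$. We construct a map that violates (iii).

\textbf{Step 1}: Coordinates. Choose a codimension two submanifold $Y$ through $p$ with $T_pY=\Pi^\perp$. When $n=2$, it is a point. Take coordinates $y$ on $Y$, centered and orthonormal at $p$. Take an orthonormal normal frame $e_1,e_2$ whose connection coefficients $\omega_i=\langle\nabla_{\partial_{y_i}}e_1,e_2\rangle$ vanish at $p$. We use the Fermi coordinates
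\[
(y,v)\longmapsto\exp_y(v_1e_1+v_2e_2),\qquad v=v_1+\mathbf iv_2=\rho e^{\mathbf i\theta},
\]
on the region $|y|,\rho<\delta$, with $\delta$ small.

Let $T=\rho^{-1}\partial_\theta$. By the Gauss lemma, $\partial_\rho$ is a unit vector orthogonal to $T$ and to the $\partial_{y_i}$. Along a radial geodesic, $\partial_\theta$ is the Jacobi field with initial value $0$ and initial derivative $e=-\sin\theta\,e_1+\cos\theta\,e_2$. The Jacobi field $\partial_{y_i}$ is initially orthogonal to $e$, and its initial derivative has component $\omega_i$ along $e$. The Taylor expansions of these fields give
\begin{gather*}
|T|^2=1-\tfrac13\sec_y(e_1,e_2)\rho^2+O(\rho^3),\qquad\langle T,\partial_{y_i}\rangle=\omega_i(y)\rho+O(\rho^2)=O(\delta\rho),\\
\langle\partial_{y_i},\partial_{y_j}\rangle=\delta_{ij}+O(\delta).
\end{gather*}
Write a tangent vector as $\xi=\xi_\rho\partial_\rho+\xi_\theta T+\xi_y$, and let $|\xi_y|$ be the coordinate norm. The mixed term in $|\xi|^2$ is bounded in absolute value by $O(\delta^2)\rho^2\xi_\theta^2+\frac14|\xi_y|^2$. For small $\delta$, we conclude that
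\begin{equation}\label{Fermi}
|\xi|^2\geq\xi_\rho^2+\Big(1+\frac{K\rho^2}{8}\Big)\xi_\theta^2+\frac12|\xi_y|^2.
\end{equation}

\textbf{Step 2}: The map. Define $u:M\to\C=\R^2$ by
\[
u=\psi e^{\mathbf i\theta},\qquad\psi=\min\Big\{\rho,\ \tfrac12\big(\tfrac\delta2-\rho-|y|\big)_+\Big\},
\]
and by $u=0$ outside the chart. This map is locally Lipschitz, since it is the nearest-point projection of $v$ onto a disc whose radius is a Lipschitz function. It equals $v$ on $\Omega=\{3\rho+|y|<\delta/2\}$.

Almost everywhere, $|du(\xi)|^2=d\psi(\xi)^2+(\psi/\rho)^2\xi_\theta^2$. On $\Omega$, we have $d\psi(\xi)=\xi_\rho$. Off $\overline\Omega$, we have $d\psi(\xi)^2\leq\frac12(\xi_\rho^2+|\xi_y|^2)$. By \eqref{Fermi}, the map $u$ is $1$-Lipschitz.

\textbf{Step 3}: The leaves. Let $x\in\Omega$ have $\rho>0$. By \eqref{Fermi}, the differential $du_x$ preserves length only in the radial direction. Every stretched geodesic from $x$ is therefore radial. The full diameter
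\[
\{(y,se^{\mathbf i\theta})\mid3|s|+|y|\leq\delta/2\}
\]
through $x$ is stretched. Just beyond its endpoints, $u$ has speed $\frac12$ along the same geodesic. Hence this diameter is the only leaf through $x$.

On $\Omega$, the volume is $J(y,v)\,dy\,dv$ with $J$ smooth and positive. In the coordinates $(y,\theta,s)$, with $\theta\in[0,\pi)$, this becomes $J|s|\,dy\,d\theta\,ds$. The conditional density on almost every diameter is thus proportional to $J|s|$, which vanishes at the midpoint. By Lemma \ref{Lem:Density}, it satisfies no $\MCP(\kappa,N)$. Since $\Omega$ has positive volume, (iii) fails.
\end{proof}

\subsection{Hopf Circles}

On an interval, the condition $\CD(\kappa,N)$ for a smooth density $h$, with $N\in(1,\infty]$, implies $(-\log h)''\geq\kappa$. For $\kappa>0$, it therefore excludes densities that are constant on a subinterval.

\begin{proposition}[Failure of Curvature-Dimension]\label{Prop:Hopf}
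There are a $1$-Lipschitz map $u:\sphere^3\to\R^2$ and an open ball $B\subset\sphere^3$ such that every leaf meeting $B$ is an arc of a Hopf circle. For almost every such leaf, the conditional density of the volume is constant inside $B$.
\end{proposition}

\begin{proof}
Use the coordinates $(\cos r\,e^{\mathbf i\theta},\sin r\,e^{\mathbf i(\theta+\phi)})$ near $(r,\theta,\phi)=(\frac\pi4,0,0)$. The Hopf circles are the $\theta$-curves. With $f=\sin r\cos r$ and $\eta=d\theta+\sin^2r\,d\phi$, the metric is $\eta^2+dr^2+f^2d\phi^2$. Put
\[
u=\big(\theta-\tfrac{\mathbf i}2\sin^2r\big)e^{2\mathbf i\phi}.
\]
Then $du=e^{2\mathbf i\phi}\big(\eta+\mathbf i(2\theta\,d\phi-f\,dr)\big)$. By Cauchy--Schwarz,
\[
|du|^2\leq\eta^2+\Big(f^2+\frac{4\theta^2}{f^2}\Big)(dr^2+f^2d\phi^2).
\]
The coefficient $f^2+4\theta^2/f^2$ equals $\frac14$ at the center, so it is less than $1$ on a small convex ball $B$. Thus $u|_B$ is $1$-Lipschitz, and $du$ preserves length only along $\partial_\theta$. The Hopf arcs in $B$ are stretched, because $u$ is affine in $\theta$ with unit speed.

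By \cite{LS97}, a $1$-Lipschitz map from a subset of a complete manifold with $\sec\geq0$ to Euclidean space has a $1$-Lipschitz extension to the whole manifold. Extend $u|_B$ in this way. The leaves meeting $B$ are then arcs of Hopf circles. The volume element $f\,dr\,d\phi\,d\theta$ is independent of $\theta$, which proves the claim.
\end{proof}

\subsection{Dirac Conditional Measures}

We use the following theorem of Alberti--Kirchheim--Preiss.

\begin{theorem}[\cite{AKP04}]\label{Thm:AKP}
There are a Borel set $\mathcal N\subset[-1,1]^3$ of full Lebesgue measure and a Borel family of open segments $(\ell_x)_{x\in\mathcal N}$, each joining the planes $\{x_3=-2\}$ and $\{x_3=2\}$, such that $\ell_x\cap\mathcal N=\{x\}$ and $\ell_x\cap\ell_y=\varnothing$ whenever $x\neq y$.
\end{theorem}

We turn pieces of these segments into leaves by slightly enlarging the metric away from them.

\begin{proof}[Proof of Theorem \ref{Thm:Dirac}]
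By Lusin's theorem, there is a compact set $F\subset\mathcal N\cap(-1,1)^3$ of positive measure on which $\ell_x$ depends continuously on $x$. We choose $F$ to avoid all points with a rational coordinate, so that it is totally disconnected. Fix $\rho>0$ smaller than the distance from $F$ to the boundary of the cube. For $x\in F$, let $\sigma_x\subset\ell_x$ be the closed segment of length $2\rho$ with midpoint $x$, and put $Z=\bigcup_{x\in F}\sigma_x$.

The natural map $F\times[-\rho,\rho]\to Z$ is a continuous bijection from a compact space, and hence a homeomorphism. So $Z$ is compact, and its connected components are the segments $\sigma_x$. The set $Z\setminus F$ lies in the cube and misses $\mathcal N$, so it is null.

(i) Let $\chi:\R^3\to[0,1]$ be smooth, vanish exactly on $Z$, and equal $1$ outside $B(0,2)$. Let $g_{\mathrm{Euc}}$ be the Euclidean metric, and put
\[
g_\varepsilon=\frac{1+\varepsilon\chi}{1+\varepsilon}\,g_{\mathrm{Euc}},\qquad u(x)=\frac{x}{\sqrt{1+\varepsilon}}.
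\]
These metrics are Euclidean outside $B(0,2)$ and converge smoothly to $g_{\mathrm{Euc}}$ as $\varepsilon\to0$. The map $u$ is $1$-Lipschitz for $g_\varepsilon$, and $du$ strictly shortens every nonzero vector based outside $Z$. A nonconstant stretched geodesic therefore lies in $Z$, and hence in a single $\sigma_x$. Conversely, each $\sigma_x$ is stretched, because its $g_\varepsilon$-length equals the distance between the images of its endpoints.

The leaves are thus the segments $\sigma_x$ and the points outside $Z$. The volume of $Z$ is positive and is carried by $F$, which meets each $\sigma_x$ only at its midpoint. The conditional measures on these leaves are the required Dirac masses.

(ii) Let $(X,g_X)\subset\R^4$ be a smooth closed convex hypersurface of revolution that contains the closed ball $D$ of radius $2$ in $\R^3\times\{0\}$ and has positive definite second fundamental form off $D$. It is obtained by rotating a symmetric convex curve whose curvature vanishes exactly on one segment. Then $X$ is diffeomorphic to $\sphere^3$, we have $\Ric_X\geq0$, and $\Ric_X>0$ off $D$. Let $\pi:X\to\R^3$ be the orthogonal projection.

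Put $f=1-\tau|\pi|^2$. The Hessian of $|\pi|^2$ is positive definite on a neighborhood of $D$, and $\Ric_X$ has a positive lower bound outside that neighborhood. For small $\tau>0$, we therefore have $f>0$ and $\Ric_X-2f^{-1}\Hess f>0$ everywhere.

On $X\times\sphere^2$, consider the warped product $g=g_X+\delta^2f^2g_{\sphere^2}$. Its mixed Ricci terms vanish, and
\[
\Ric|_{TX}=\Ric_X-\frac{2\,\Hess f}{f},\qquad\Ric|_{T\sphere^2}=\Big(\frac1{\delta^2f^2}-\frac{|\nabla f|^2}{f^2}-\frac{\Delta f}{f}\Big)g.
\]
Thus $g$ has positive Ricci curvature for small $\delta$.

Regard $Z$ as a subset of $D$, and let $\chi\geq0$ be a smooth function on $X\times\sphere^2$ that vanishes exactly on $Z\times\sphere^2$. For small $\varepsilon>0$, the metric $g_\varepsilon=(1+\varepsilon\chi)g$ still has positive Ricci curvature. The map $u(x,y)=\pi(x)$ is $1$-Lipschitz for $g_\varepsilon$. A nonconstant stretched geodesic must lie in $Z\times\sphere^2$ and have constant second coordinate. As in (i), the leaves are the segments $\sigma_x\times\{y\}$ and the points outside $Z\times\sphere^2$. The volume of $Z\times\sphere^2$ is positive and is carried by the set of midpoints $F\times\sphere^2$. This completes the proof.
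\end{proof}

\end{document}
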